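\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\title[A mass trichotomy for the planar Schr\"odinger-Poisson system]{A mass trichotomy for the planar Schr\"odinger-Poisson system with a logarithmic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time behaviour of all solutions with finite energy and finite variance of the two-dimensional Schr\"odinger-Poisson system with a defocusing logarithmic nonlinearity. The system is Hamiltonian, yet the outcome is decided by the mass alone. For repulsive forces, and for attractive forces below a critical mass, every solution spreads at the rate $t\sqrt{\log t}$, and its rescaled density converges in relative entropy to a universal profile. In the attractive case this is the self-similar profile of the Keller-Segel model. At the critical mass, the density approaches an optimizer of the logarithmic Hardy-Littlewood-Sobolev inequality, whose width tends to infinity more slowly than $t$. Above the critical mass, every orbit is relatively compact in $\mathrm L^2$ up to translations. No symmetry or smallness is assumed. The subcritical result also holds for weak solutions of the isothermal Euler-Poisson system.
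\end{abstract}

\maketitle

\section{The Schr\"odinger-Poisson system with an isothermal pressure}

A defocusing logarithmic nonlinearity in the Schr\"odinger equation acts on the density like the pressure of an isothermal gas. In the plane, this pressure scales exactly like the Poisson force, so that the balance between them does not depend on the size of the cloud. For a self-gravitating gas, this is the origin of the critical mass per unit length of isothermal cylinders~\cite{Ostriker}. The logarithmic equation coupled to gravity has also been proposed as a model of Bose-Einstein condensates at positive temperature: see~\cite{Chavanis}.

For the overdamped gas, that is, for the Keller-Segel model, the role of the critical mass is well understood. Solutions with finite second moment are asymptotically self-similar below it~\cite{BDP,EM}, concentrate in infinite time at the threshold~\cite{BCM,BC}, and blow up above it. These results rely on parabolic smoothing and on the dissipation of the free energy. Here we ask what happens in the conservative model, where neither is available.

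The closest result is due to R.~Carles and I.~Gallagher~\cite{CG}. Without the Poisson term, they proved that the rescaled density of every solution converges weakly to the same Gaussian. See~\cite{Ferriere} for a rate in Wasserstein distance and~\cite{CCH} for isothermal fluids. Their limit is identified through a linear Fokker-Planck equation. The Poisson term cannot be treated as a perturbation of this analysis, since it keeps the same size as the pressure for all times. For the planar Schr\"odinger-Poisson system without logarithmic nonlinearity, we refer to~\cite{Masaki} for the Cauchy problem and to~\cite{CW} for standing waves. When both terms are present, lower bounds on the energy are studied in~\cite{DFJ}. To our knowledge, the large time behaviour has not been determined for any nonzero value of the coupling.

\medskip
Let $\gamma>0$ and $\beta\in\R$. We consider
\[
i\,\partial_t\psi+\tfrac12\,\Delta\psi=\gamma\,\psi\log|\psi|^2+\beta\,W\psi\,,\qquad W=\tfrac1{2\pi}\log|\cdot|*|\psi|^2\,,\qquad\|\psi\|_2^2=M
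\]
on $\R^2$. A scaling and a change of gauge reduce this system to
\begin{equation}\label{SP}
i\,\partial_t\psi+\tfrac12\,\Delta\psi=\big(\log\rho+\chi\,U_\rho\big)\,\psi\,,\qquad\rho=|\psi|^2\,,\qquad U_\rho:=\log|\cdot|*\rho\,,\qquad\|\psi\|_2=1\,.
\end{equation}
The only parameter left is $\chi=\beta M/(2\pi\gamma)$. Forces are \emph{attractive} if $\chi>0$ and \emph{repulsive} if $\chi<0$. The critical mass $\beta M=8\pi\gamma$ corresponds to $\chi=4$, and we set
\[
\kappa:=1-\chi/4\,.
\]
Initial data are taken in $\Sigma:=\{u\in\mathrm H^1(\R^2):|x|\,u\in\mathrm L^2(\R^2)\}$. The \emph{energy} is $E=\frac12\,\|\nabla\psi\|_2^2+\mathcal F[\rho]$, where the \emph{free energy} is defined by
\[
\mathcal F:=\sS+\frac\chi2\,\sL\,,\qquad\sS[\rho]:=\int\rho\log\rho\,dx\,,\qquad\sL[\rho]:=\iint\log|x-x'|\,\rho(x)\,\rho(x')\,dx\,dx'\,.
\]

We shall prove that all solutions disperse with a universal profile if $\chi<4$, that they approach a slowly expanding Liouville bubble if $\chi=4$, and that no mass is radiated if $\chi>4$. The method is to select time intervals on which the motion, seen in an expanding frame, is almost static, and to show that the entropy converges on these intervals. A Lyapunov functional then transfers the information to all large times. At the critical mass we also have to exclude a halo of vanishing mass, spread over many scales, which could carry a positive amount of free energy.

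Section~\ref{Sec:Static} collects estimates on the free energy. Section~\ref{Sec:Flows} deals with the evolution in expanding variables, and its main statement is the compactness result of Proposition~\ref{Prop:Compact}. The trichotomy is Theorem~\ref{Thm:Main}, in Section~\ref{Sec:Main}.

\section{Logarithmic estimates and steady states}\label{Sec:Static}

\subsection{Estimates on the entropy and on the potential energy}

Let $\sS_\pm$ and $\sL_\pm$ be the functionals obtained by replacing $\log$ by its positive or negative part $\log^\pm$ in $\sS$ and $\sL$. We also use
\[
\sT[n]:=\int\log^+|y|\;n\,dy\,,\qquad\sm[n]:=\int|y|^2\,n\,dy\,,\qquad Q_n(r):=\sup_{y\in\R^2}\int_{B_r(y)}n\,.
\]
We denote by $\mathcal P$ the set of probability densities such that $\sS_++\sT<\infty$. On $\mathcal P$, the \emph{logarithmic Hardy-Littlewood-Sobolev inequality} of~\cite{CL,Beckner} holds in the following stable form, due to E.~Carlen~\cite{Carlen}:
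\begin{equation}\label{HLS}
\mathcal D[n]:=\sS[n]+2\,\sL[n]+1+\log\pi\ge\frac18\inf_{\lambda>0,\,y_0\in\R^2}\big\|\lambda^2\,n(y_0+\lambda\,\cdot)-\rho_\star\big\|_1^2\,.
\end{equation}
Here $\rho_\star(y):=\pi^{-1}(1+|y|^2)^{-2}$. The deficit $\mathcal D$ is invariant under translations and mass preserving dilations.

We need two standard consequences of Young's inequality $nf\le n\log n+e^f$. With $f=-\frac52\log^+|y|$ on the set $\{n<1\}$, we find that
\begin{equation}\label{Sminus}
\sS_-\le\tfrac52\,\sT+C\,.
\end{equation}
With $f=-\frac74\log|y-y'|$ on the ball $B_\delta(y')$, $\delta\le1$, and an integration against $n(y')\,dy'$, we find that
\begin{equation}\label{Lminus}
\iint_{|y-y'|<\delta}\log\frac1{|y-y'|}\;n(y)\,n(y')\,dy\,dy'\le\tfrac47\,Q_n(\delta)\,\sS_+[n]+C\,\delta^{1/4}\,.
\end{equation}
Since $\sL_+\le2\,\sT+\log2$, both $|\sS|$ and $|\sL|$ are bounded by $C\,(1+\sS_++\sT)$.

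\begin{lemma}\label{Lem:Cont}
Let $(n_k)\subset\mathcal P$ be such that $\sS_+[n_k]$ is bounded and
\begin{equation}\label{Tails}
\lim_{\Lambda\to\infty}\,\limsup_{k\to\infty}\int\log^+\big(|y|/\Lambda\big)\,n_k\,dy=0\,.
\end{equation}
Then a subsequence converges weakly in $\mathrm L^1$ to some $n\in\mathcal P$. Along any such subsequence, $\sL[n_k]\to\sL[n]$ and $\sS[n]\le\liminf\sS[n_k]$.
\end{lemma}

\begin{proof}
Weak compactness follows from the Dunford-Pettis theorem. Equi-integrability also implies that $Q_{n_k}(\delta)\to0$ as $\delta\to0$, uniformly in $k$. By~\eqref{Lminus} and~\eqref{Tails}, the kernel of $\sL$ can therefore be truncated to a bounded continuous one with a uniformly small error. Finally, $\int n\log(n/\rho_\star)$ is lower semicontinuous, and $\int n_k\log\rho_\star$ converges by~\eqref{Tails}.
\end{proof}

A density with bounded deficit lives on a single scale. This is in the spirit of~\cite{BCM}, and we give a short quantitative version. Let $\ell[n]$ be the smallest radius $\ell$ such that $Q_n(\ell)=3/4$, and let $y[n]$ be the center of a ball of that radius and of mass $3/4$.

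\begin{lemma}\label{Lem:Scale}
For any $n\in\mathcal P$, the density $\tilde n:=\ell[n]^2\,n\big(y[n]+\ell[n]\,\cdot\big)$ satisfies
\[
\tfrac17\,\sS_+[\tilde n]+\tfrac12\,\sT[\tilde n]\le\mathcal D[n]+C
\]
with a universal constant $C$.
\end{lemma}

\begin{proof}
As $Q_{\tilde n}(1)=3/4$, we learn from~\eqref{Lminus} that $2\,\sL_-\le\frac67\,\sS_++C$. If $|y'|<1$ and $|y|>2$, then $|y-y'|\ge|y|/2$. Keeping only these pairs and the symmetric ones, we get $2\,\sL_+\ge3\,(\sT-\log2)$. It remains to insert these two bounds and~\eqref{Sminus} in $\mathcal D[\tilde n]=\mathcal D[n]$.
\end{proof}

\subsection{Steady states}

Assume that $\chi\le4$. A \emph{steady state} is a function $n\in\mathcal P\cap\mathrm L^{3/2}$ such that
\begin{equation}\label{Steady}
n=Z^{-1}\exp\big(-\chi\,U_n-\tfrac\kappa2\,|y|^2\big)
\end{equation}
for some $Z>0$. Then $U_n$ is continuous, $|U_n|\le C\log(2+|y|)$, and $n$ is smooth by elliptic regularity.

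If $\chi=4$, then $u=\log(8\pi n)$ solves $-\Delta u=e^u$ with $\int e^u<\infty$. By the classification of W.~Chen and C.~Li~\cite{ChenLi}, $n$ is obtained from $\rho_\star$ by a translation and a dilation, so that $\mathcal D[n]=0$. For $\chi<4$, the facts that we need are essentially known.

\begin{lemma}\label{Lem:Profile}
Let $\chi<4$ and $\mathcal G:=\mathcal F+\frac\kappa2\,\sm$. Then $\sS_+$ and $\sm$ are bounded on the sublevel sets of $\mathcal G$. There is a unique steady state $n_\chi$. It is the unique minimizer of $\mathcal G$ on $\mathcal P$, and $\sm[n_\chi]=2$.
\end{lemma}

\begin{proof}
If $0\le\chi<4$, then $\mathcal F\ge\kappa\,\sS-C$ by~\eqref{HLS}. If $\chi<0$, then $\mathcal F\ge\sS-|\chi|\,\sT-C$. The first claim follows from~\eqref{Sminus} and $\sT\le\sqrt\sm$, and a minimizer exists by Lemma~\ref{Lem:Cont}. It is positive a.e.\ because $n\log n$ has infinite slope at $0$, and its Euler-Lagrange equation is~\eqref{Steady}. It belongs to $\mathrm L^{3/2}$, because $U_n\le\log(2+|y|)+C$ and, by Jensen's inequality applied to a part of $n$ with small mass, the rest being bounded, $e^{-U_n}$ is uniformly locally in $\mathrm L^p$ for all $p<\infty$.

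If $0<\chi<4$ and $n$ is a steady state, then $G(z)=2\pi\chi\,\kappa^{-1}\,n(z/\sqrt\kappa)$ has mass $2\pi\chi<8\pi$ and is proportional to $\exp\big(-\frac1{2\pi}\,U_G-\frac12\,|z|^2\big)$. This is the equation of the self-similar profiles of the Keller-Segel model, which has exactly one solution for each mass in $(0,8\pi)$: see~\cite{BDP,BKLN} and also~\cite{EM}. If $\chi\le0$, two steady states satisfy
\[
\int(n_1-n_2)\log\frac{n_1}{n_2}\,dy=\frac\chi{2\pi}\int|\nabla U_{n_1-n_2}|^2\,dy\le0\,,
\]
so they coincide. Finally, we multiply $\nabla n+n\,(\chi\,\nabla U_n+\kappa\,y)=0$ by $y$ and integrate, which gives $\kappa\,\sm=2-\chi/2=2\,\kappa$.
\end{proof}

\section{Expanding variables and flows with small kinetic energy}\label{Sec:Flows}

\subsection{The Cauchy problem}

We follow the scheme of~\cite{CH,CG}.

\begin{lemma}\label{Lem:Cauchy}
For any $\chi\in\R$ and any $\psi_0\in\Sigma$ with $\|\psi_0\|_2=1$, Equation~\eqref{SP} has a unique solution $\psi\in C(\R;\Sigma)$ such that $\psi(0)=\psi_0$. Mass and energy are conserved.
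\end{lemma}

\begin{proof}
The space $\Sigma$ is compactly embedded in $\mathrm L^p$ for $1<p<\infty$. On its bounded subsets, we have $|U_\rho|\le C\log(2+|x|)$ and $|\psi\log\rho|\le C\,(|\psi|^{3/4}+|\psi|^{5/4})$. On such subsets, the right-hand side of~\eqref{SP} is thus continuous from $\mathrm L^2$ to $\mathrm L^2$, and $\mathcal F$ is continuous for the $\mathrm L^2$ topology.

Let us replace $\log r$, in both nonlinear terms, by $\log\frac{\delta+r}{1+\delta r}$ with $\delta\in(0,1)$. This function is bounded, and its modulus is at most $|\log r|$. The regularized problem has a global solution in $\Sigma$, which conserves its mass and its energy~\cite{Cazenave}. By~\eqref{Sminus}, \eqref{Lminus} and $\|\psi\|_3^3\le C\,\|\nabla\psi\|_2$, the regularized free energy is bounded in modulus by $C\,(1+\|\nabla\psi\|_2+\|x\,\psi\|_2)$, uniformly in $\delta$. Together with
\begin{equation}\label{Var}
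\Big|\frac d{dt}\,\|x\,\psi\|_2\Big|\le\|\nabla\psi\|_2\,,
\end{equation}
this bounds the approximations in $\mathrm L^\infty_{\rm loc}(\R;\Sigma)$ and their time derivatives in $\mathrm L^\infty_{\rm loc}(\R;\mathrm H^{-1})$. A subsequence converges in $C_{\rm loc}(\R;\mathrm L^2)$ to a solution such that $E(t)\le E(0)$.

Two solutions in $\mathrm L^\infty_{\rm loc}(\R;\Sigma)$ satisfy, locally in time,
\[
|U_{\rho_1}-U_{\rho_2}|(x)\le C\log(2+|x|)\,\|\psi_1-\psi_2\|_2
\]
by the Cauchy-Schwarz inequality. According to~\cite{CH}, we also have
\[
\Big|\mathrm{Im}\Big(\big(\psi_1\log\rho_1-\psi_2\log\rho_2\big)\,\overline{(\psi_1-\psi_2)}\Big)\Big|\le4\,|\psi_1-\psi_2|^2\,.
\]
Uniqueness follows from Gronwall's lemma in $\mathrm L^2$. Solving backwards from time $t$ then shows that $E(t)=E(0)$. Hence $\|\nabla\psi\|_2$ is continuous. So is $\|x\,\psi\|_2$ by~\eqref{Var}, and the weak continuity in $\Sigma$ is strong.
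\end{proof}

\subsection{A Lyapunov functional}

Assume that $\chi\le4$. We use a time-dependent rescaling as in~\cite{DR,CG}. Let
\begin{equation}\label{R}
R\,\ddot R=\kappa\,,\qquad R(0)=\dot R(0)=1\,.
\end{equation}
Thus $R=1+t$ if $\chi=4$. If $\chi<4$, then $\dot R^2=1+2\kappa\log R$ and $R\sim t\sqrt{2\kappa\log t}$. We define
\[
s=\int_0^t\frac{dt'}{R(t')}\,,\qquad\eps=\frac1R\,,\qquad a=\dot R\,,\qquad\psi(t,x)=\frac1R\,v\Big(s,\frac xR\Big)\,e^{i\dot R|x|^2/(2R)}\,.
\]
With primes denoting derivatives in $s$, we have
\begin{equation}\label{Coeff}
\eps'=-\,a\,\eps\,,\qquad a'=\kappa\,,
\end{equation}
so that $a=1+\kappa s$ and $\eps=e^{-s-\kappa s^2/2}$ for $s\in[0,\infty)$. Up to a phase which depends only on $s$,
\[
i\,\eps\,\partial_sv+\tfrac{\eps^2}2\,\Delta v=\big(\log n+\chi\,U_n+\tfrac\kappa2\,|y|^2\big)\,v\,,
\]
where the hydrodynamic variables are
\begin{equation}\label{Hydro}
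n=|v|^2\,,\quad J=\eps\,\mathrm{Im}(\bar v\,\nabla v)\,,\quad P=\eps^2\,\mathrm{Re}(\nabla\bar v\otimes\nabla v)\,,\quad K=\frac12\int\mathrm{tr}\,P\,dy\,.
\end{equation}
The local conservation laws read
\begin{equation}\label{Flow}
\begin{aligned}
&\partial_sn+\dv J=0\,,\\
&\partial_sJ+a\,J+\dv P+\nabla\big(n-\tfrac{\eps^2}4\,\Delta n\big)+n\,\big(\chi\,\nabla U_n+\kappa\,y\big)=0\,.
\end{aligned}
\end{equation}
They are justified by a mollification in $y$, because $v$ is continuous in $\Sigma$ and the nonlinear terms are continuous in $\mathrm L^2$. If $\xi$ is a smooth vector field with bounded first and second derivatives, a truncation and the usual symmetrization of the force give
\begin{equation}\label{Virial}
\Big(\frac d{ds}+a\Big)\int J\cdot\xi=\int P:\nabla\xi+\frac{\eps^2}4\int\nabla n\cdot\nabla\dv\xi+\mathcal A[n,\xi]\,,
\end{equation}
where
\[
\mathcal A[n,\xi]:=\int n\,(\dv\xi-\kappa\,y\cdot\xi)-\frac\chi2\iint\frac{\big(\xi(y)-\xi(y')\big)\cdot(y-y')}{|y-y'|^2}\,n(y)\,n(y')\,dy\,dy'\,.
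\]

From now on, a \emph{flow} is a solution of~\eqref{Flow} of the form~\eqref{Hydro}, where $v$ is continuous in $\Sigma$, $\|v\|_2=1$, and $\eps>0$, $a\ge0$ are any solutions of~\eqref{Coeff}. The matrix $\left(\begin{smallmatrix}n&J^{\mathsf T}\\J&P\end{smallmatrix}\right)$ is the real Gram matrix of $(v,-i\eps\nabla v)$, hence nonnegative, and
\begin{equation}\label{Basic}
|J|^2\le n\,\mathrm{tr}\,P\,,\qquad\eps^2\,\|\nabla\sqrt n\|_2^2\le2\,K\,,\qquad\eps\,\|\nabla n\|_1\le2\sqrt{2K}\,.
\end{equation}

\begin{lemma}\label{Lem:Lyap}
For a solution of~\eqref{SP}, the function $\mathcal L:=K+\mathcal F[n]+\frac\kappa2\,\sm[n]$ satisfies $\mathcal L'=-\,2\,a\,K$.
\end{lemma}

\begin{proof}
Let $h=\dot R/R$, $I=\int|x|^2\rho$ and $V=\mathrm{Im}\int\bar\psi\,x\cdot\nabla\psi$. We have
\[
2\,K=\|\nabla\psi-i\,h\,x\,\psi\|_2^2=\|\nabla\psi\|_2^2-2\,h\,V+h^2I\qquad\mbox{and}\qquad\mathcal F[n]=\mathcal F[\rho]+2\,\kappa\log R\,.
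\]
Hence $\mathcal L=E+2\,\kappa\log R-h\,V+\frac12\,(h^2+\kappa\,R^{-2})\,I$. The virial identities are $\dot I=2\,V$ and $\dot V=\|\nabla\psi\|_2^2+2\,\kappa$. Using $\dot h=\kappa\,R^{-2}-h^2$, we obtain $d\mathcal L/dt=-\,2\,h\,K$.
\end{proof}

\subsection{Convergence of the free energy}

Since $\eps$ is very small, $K$ gives no useful bound on the derivatives of $n$. Compactness will come from the pressure term instead. We use D.~Serre's \emph{compensated integrability}~\cite{Serre1,Serre2}. If $A\in\mathrm L^1(\R^3)$ takes values in the nonnegative symmetric $3\times3$ matrices and its row-wise divergence is a finite measure, then $\int\sqrt{\det A}\le C\,\|\Dv A\|^{3/2}$, where $\|\cdot\|$ is the total variation. Let us write $\Dv A=(d_0,d)$, with $d_0$ the time component. By applying the inequality to $\Theta\,A(s/\theta,y)\,\Theta$, where $\Theta=\mathrm{diag}(\theta,1,1)$, and optimizing on $\theta>0$, one obtains
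\begin{equation}\label{Serre}
\int_{\R^3}\sqrt{\det A}\;ds\,dy\le C\,\|d_0\|^{1/2}\,\|d\|\,.
\end{equation}
See~\cite{Serre2,Wang} for other uses of this estimate in the presence of a Poisson force.

\begin{proposition}\label{Prop:Compact}
Let $\chi\le4$ and consider a sequence of flows on $[0,1]$, indexed by $k$, such that
\begin{enumerate}
\item[(a)] $K+\sS_+[n]+\kappa\,\sm[n]+(1+a)\,\eps$ is bounded, uniformly in $s$ and $k$,
\item[(b)] Condition~\eqref{Tails} holds, with the integral replaced by its supremum over $s\in[0,1]$,
\item[(c)] $\int_0^1(1+a^2)\,(K+a^2\eps^2)\,ds\to0$ as $k\to\infty$.
\end{enumerate}
Then there are a steady state $n_*$ and a subsequence along which
\[
\limsup_{k\to\infty}\int_0^1\mathcal F[n_k(s)]\,\zeta(s)\,ds\le\mathcal F[n_*]
\]
for any probability density $\zeta\in C_c^\infty(0,1)$.
\end{proposition}

\begin{proof}
We omit the index $k$ and extract subsequences without relabelling.

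\smallskip\noindent\emph{Step 1: the weak limit.} By~\eqref{Basic} and (c), $(1+a)\,J$, $P$ and $\eps\nabla n$ tend to $0$ in $\mathrm L^1\big((0,1)\times\R^2\big)$. The continuity equation and Lemma~\ref{Lem:Cont} show that $n(s)$ converges weakly in $\mathrm L^1$, for each $s$, to a limit $n_*\in\mathcal P$ which does not depend on $s$. Moreover, $\sL[n(s)]\to\sL[n_*]$ boundedly. We integrate~\eqref{Virial} against $\zeta$. Since the kernel in $\mathcal A$ is bounded, we can pass to the limit and get
\begin{equation}\label{WeakSteady}
\mathcal A[n_*,\xi]=0\qquad\forall\,\xi\in C_c^\infty(\R^2;\R^2)\,.
\end{equation}

\smallskip\noindent\emph{Step 2: averaging at the scale $\eps$.} For $b\in\R^2$, the curve $c=\eps\,b$ solves $c''+a\,c'+\kappa\,c=0$ by~\eqref{Coeff}. It follows that
\[
\big(n\,,\;J+c'n\,,\;P+c'\otimes J+J\otimes c'+n\,c'\otimes c'\big)(s,y-c)
\]
is again a solution of~\eqref{Flow}, with a nonnegative matrix. Let $(\bar n,\bar J,\bar P)$ be the average of these solutions with respect to $\phi(b)\,db$, where $\phi(b)=e^{-|b|}/(2\pi)$. Thus $\bar n=\phi_\eps*n$ with $\phi_\eps=\eps^{-2}\phi(\cdot/\eps)$, and
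\begin{equation}\label{Averaged}
\partial_s\bar n+\dv\bar J=0\,,\qquad\partial_s\bar J+\dv\bar P+\nabla\varpi=f\,,
\end{equation}
where
\[
\varpi:=\bar n-\tfrac{\eps^2}4\,\Delta\bar n\,,\qquad f:=-\,a\,\bar J-\kappa\,y\,\bar n-\chi\,\phi_\eps*(n\,\nabla U_n)\,.
\]
For each $k$, the functions $\bar n$, $\bar J$, $\bar P$ and $\varpi$ are bounded. The reason for our choice of $\phi$ is that $\Delta\phi=(1-|b|^{-1})\,\phi\le\phi$, so that the total pressure is positive:
\begin{equation}\label{Pressure}
\varpi\ge\tfrac34\,\bar n\,.
\end{equation}
From $\|\nabla\phi\|_1=1$, $\int|b|\,\phi=2$, $\int|b|^2\phi=6$ and~\eqref{Basic}, we also deduce that
\begin{equation}\label{Errors}
\int\mathrm{tr}\,\bar P\,dy\le4\,K+12\,a^2\eps^2\,,\qquad\|\varpi-\bar n\|_1+\|\bar n-n\|_1\le C\sqrt K\,.
\end{equation}

By convexity, $\sS_+[\bar n]\le\sS_+[n]$. In the other direction, we claim that
\begin{equation}\label{EntropyLoss}
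\sS[n]\le\sS[\bar n]+20\,K\,.
\end{equation}
Indeed, the Fourier transform of $\phi$ is $(1+|\omega|^2)^{-3/2}$. Hence $\phi$ is the law of $|z|\,z'$, where $(z,z')$ is a standard Gaussian vector in $\R^3\times\R^2$. For fixed $y$, we apply the Gaussian logarithmic Sobolev inequality $\mathrm{Ent}(F^2)\le2\,\mathbb E|\nabla F|^2$ of~\cite{Gross} to $F=\sqrt n\,(y-\eps\,|z|\,z')$. This gives
\[
\phi_\eps*(n\log n)-\bar n\log\bar n\le2\,\eps^2\,\mathbb E\Big[\big(|z|^2+|z'|^2\big)\,\big|\nabla\sqrt n\,\big|^2(y-\eps\,|z|\,z')\Big]\,,
\]
and~\eqref{EntropyLoss} follows by an integration in $y$.

\smallskip\noindent\emph{Step 3: absence of concentration.} Let $X:=\int_0^1\!\int\bar n^{3/2}\,dy\,ds$, which is finite for each $k$, and
\[
A:=\mathbf 1_{(0,1)}(s)\begin{pmatrix}\bar n&\bar J^{\mathsf T}\\\bar J&\bar P+\varpi\,\mathrm{Id}\end{pmatrix}.
\]
By taking a Schur complement, we see that $A\ge0$ and $\det A\ge\bar n\,\varpi^2$. By~\eqref{Averaged}, we have $\|d_0\|=2$ and $\|d\|\le\|\bar J(0)\|_1+\|\bar J(1)\|_1+\int_0^1\|f\|_1\,ds$. Hence~\eqref{Serre} and~\eqref{Pressure} yield
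\begin{equation}\label{X}
X\le C+C\int_0^1\|f\|_1\,ds\,.
\end{equation}
The first two terms of $f$ are bounded in $\mathrm L^1\big((0,1)\times\R^2\big)$ by (a), (c) and~\eqref{Errors}. For the third one, we use the antisymmetry of the force and the bound $\|\phi_\eps(\cdot-y)-\phi_\eps(\cdot-y')\|_1\le\min\{2,|y-y'|/\eps\}$. We get
\[
\|\phi_\eps*(n\,\nabla U_n)\|_1\le3\iint\frac{n(y)\,n(y')}{|y-y'|+4\,\eps}\le3\iint\frac{\bar n(y)\,\bar n(y')}{|y-y'|}\le C\,\|\bar n\|_{4/3}^2\,,
\]
where the last two steps are Jensen's inequality and the Hardy-Littlewood-Sobolev inequality. By splitting $\bar n$ at a level $\Lambda>1$ and using H\"older's inequality, we obtain
\[
\|\bar n\|_{4/3}^2\le2\sqrt\Lambda+2\,\Big(\frac{\sS_+[\bar n]}{\log\Lambda}\Big)^{1/2}\int\bar n^{3/2}\,dy\,.
\]
For $\Lambda$ large enough, the last term is absorbed in the left-hand side of~\eqref{X}. Therefore $X$ and $\int_0^1\|f\|_1\,ds$ are bounded uniformly in $k$.

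\smallskip\noindent\emph{Step 4: absence of oscillations.} We argue as in the strong constancy lemma of W.~Allard~\cite{Allard}. On $(0,1)\times\R^2$, the matrix $B:=A-\bar n\,\mathrm{Id}$ tends to $0$ in $\mathrm L^1$ by~\eqref{Errors} and (c). Let $\vartheta$ be a smooth cut-off function with compact support in this slab. With all operators acting on $(s,y)\in\R^3$, \eqref{Averaged} becomes
\[
\nabla(\vartheta\,\bar n)=g-\Dv(\vartheta B)\,,\qquad g:=\vartheta\,(0,f)+A\,\nabla\vartheta\,.
\]
Hence
\[
\vartheta\,\bar n=\Delta^{-1}\dv g-\Delta^{-1}\dv\Dv(\vartheta B)\,.
\]
The first term is the convolution of a locally integrable kernel with a sequence which is bounded in $\mathrm L^1$ and has a fixed compact support. It is thus relatively compact in $\mathrm L^1_{\rm loc}$. The second term tends to $0$ in measure by the weak $(1,1)$ estimate of Calder\'on and Zygmund. So $\bar n$ converges a.e., and its limit is $n_*$ by Step~1 and~\eqref{Errors}.

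By Scheff\'e's lemma and Step~3, $n_*\in\mathrm L^{3/2}$ and the convergence holds in $\mathrm L^1\cap\mathrm L^{5/4}$ of the slab. This is enough to pass to the limit in $\int\sS_+[\bar n]\,\zeta\,ds$. Fatou's lemma for $\sS_-$ and~\eqref{EntropyLoss} then give $\limsup\int\sS[n]\,\zeta\,ds\le\sS[n_*]$. With Step~1, this proves the inequality on $\mathcal F$.

Finally, $\Phi:=\chi\,U_{n_*}+\frac\kappa2\,|y|^2$ belongs to $\mathrm W^{1,6}_{\rm loc}$, and~\eqref{WeakSteady} means that $\nabla n_*=-\,n_*\nabla\Phi\in\mathrm L^{6/5}_{\rm loc}$. Thus $\nabla(n_*\,e^\Phi)=0$ and $n_*$ is a steady state.
\end{proof}

\section{Large time behaviour}\label{Sec:Main}

\subsection{The trichotomy}

We recall that $R$ is defined by~\eqref{R} and $n_\chi$ by Lemma~\ref{Lem:Profile}.

\begin{theorem}\label{Thm:Main}
Let $\chi\in\R$, let $\psi\in C(\R;\Sigma)$ be any solution of~\eqref{SP}, and let $\rho=|\psi|^2$. All limits are taken as $t\to+\infty$.
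\begin{enumerate}
\item[(i)] If $\chi<4$, then $n:=R^2\rho(t,R\,\cdot)$ satisfies
\begin{equation}\label{RelEnt}
\int n\log\frac n{n_\chi}\,dy\to0\qquad\mbox{and}\qquad\|n-n_\chi\|_1\to0\,.
\end{equation}
Moreover, $\big\|\nabla\psi-i\,\frac{\dot R}R\,x\,\psi\big\|_2\to0$ and $\|\nabla\psi\|_2^2\sim(4-\chi)\log t$.
\item[(ii)] If $\chi=4$, then there are $x(t)\in\R^2$ and $\lambda(t)>0$ such that
\[
\big\|\lambda(t)^2\,\rho\big(t,x(t)+\lambda(t)\,\cdot\big)-\rho_\star\big\|_1\to0\,,\qquad\lambda(t)\to\infty\,,\qquad\frac{\lambda(t)}t\to0\,.
\]
Moreover, $\mathcal D[\rho]\to0$, $\big\|\nabla\psi-\frac{i\,x}{1+t}\,\psi\big\|_2\to0$ and $\frac12\,\|\nabla\psi\|_2^2\to E+1+\log\pi$.
\item[(iii)] If $\chi>4$, then there are $x(t)\in\R^2$ such that
\[
\sup_{t\in\R}\Big(\|\nabla\psi(t)\|_2+\int\log^+|x-x(t)|\;\rho(t,x)\,dx\Big)<\infty\,.
\]
In particular, $\{\psi(t,x(t)+\cdot):t\in\R\}$ is relatively compact in $\mathrm L^2(\R^2)$.
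\end{enumerate}
\end{theorem}

For $\chi=0$, the profile $n_\chi$ is the Gaussian of~\cite{CG}. For $\chi\neq0$, the coupling changes both the profile and the constant in the rate of dispersion. We first prove (iii) and (i), and then turn to the critical case.

\begin{proof}[Proof of Theorem~\ref{Thm:Main} (iii)]
We write
\begin{equation}\label{EnergySplit}
E+1+\log\pi=\tfrac12\,\|\nabla\psi\|_2^2+\mathcal D[\rho]+\tfrac12\,(\chi-4)\,\sL[\rho]\,.
\end{equation}
J.~Dolbeault, R.L.~Frank and L.~Jeanjean~\cite{DFJ} combined~\eqref{HLS} with the logarithmic Sobolev inequality to show that $\sL[\,|u|^2]\ge-\log\|\nabla u\|_2$ if $\|u\|_2=1$. As $\chi>4$ and $\mathcal D\ge0$, it follows from~\eqref{EnergySplit} that $\|\nabla\psi\|_2$ is bounded, and then that $\mathcal D[\rho]$ and $|\sL[\rho]|$ are bounded. With the notation of Lemma~\ref{Lem:Scale}, $\sS_+[\tilde\rho]$ and $\sT[\tilde\rho]$ are bounded. So is $\log\ell[\rho]=\sL[\rho]-\sL[\tilde\rho]$. The estimate holds with $x(t)=y[\rho(t)]$, and compactness follows from Rellich's theorem.
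\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} (i)]
By Lemmas~\ref{Lem:Profile} and~\ref{Lem:Lyap}, $\mathcal L=K+\mathcal G[n]$ decreases to a limit $\mathcal L_\infty\ge\mathcal G[n_\chi]$, the quantities $K$, $\sS_+[n]$ and $\sm[n]$ are bounded, and $\int_0^\infty(1+\kappa s)\,K\,ds<\infty$. Since the harmonic series diverges, there is a sequence of integers $k\to\infty$ along which
\[
k^2\int_k^{k+1}K\,ds\to0\,.
\]
The flows obtained by translating $[k,k+1]$ to $[0,1]$ satisfy the assumptions of Proposition~\ref{Prop:Compact}, and $n_*=n_\chi$ by uniqueness. With $\xi=y$, \eqref{Virial} reads
\[
\Big(\frac d{ds}+a\Big)\int y\cdot J=2\,K+\kappa\,\big(2-\sm[n]\big)\,.
\]
Since $|\int y\cdot J|\le\sqrt{2\,K\,\sm[n]}$, an integration against $\zeta$ shows that $\int_0^1\sm[n(k+s)]\,\zeta(s)\,ds$ tends to $2=\sm[n_\chi]$. Altogether,
\[
\mathcal L_\infty=\lim_{k\to\infty}\int_0^1\mathcal L(k+s)\,\zeta(s)\,ds\le\mathcal G[n_\chi]\,.
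\]

Therefore $K\to0$ and $\mathcal G[n]\to\mathcal G[n_\chi]$ as $s\to\infty$, now without any extraction. By Lemmas~\ref{Lem:Cont} and~\ref{Lem:Profile}, $n$ converges weakly to $n_\chi$ and $\sL[n-n_\chi]\to0$. The identity
\[
\mathcal G[n]-\mathcal G[n_\chi]=\int n\log\frac n{n_\chi}\,dy+\frac\chi2\,\sL[n-n_\chi]\,,
\]
which follows from~\eqref{Steady}, and the Csisz\'ar-Kullback-Pinsker inequality prove~\eqref{RelEnt}. The last two claims follow from $K\to0$ and from $\frac12\,\|\nabla\psi\|_2^2=E-\mathcal F[n]+2\,\kappa\log R$.
\end{proof}

\subsection{The critical mass}

If $\chi=4$, the free energy does not select a scale, and we have to zoom in on the density at the scale $\ell[n]$. After this zoom, the second moment is no longer bounded. Lemma~\ref{Lem:Scale} bounds the logarithmic moment, but it does not give~\eqref{Tails}: a mass $\delta$ at distance $e^{1/\delta}$ is still allowed. The next lemma excludes such a halo by a localized virial identity at each scale.

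\begin{lemma}\label{Lem:Halo}
Let $\chi=4$, $\eta\in(0,1)$ and $r_1\ge1$. Consider a flow on $[0,r_1]$ such that $\int_{B_1}n(0)=3/4$, $\sT[n(0)]+\eps+a\,r_1\le C_1$, and
\begin{equation}\label{Maximal}
\int_0^rK\,ds\le\eta\,r\qquad\forall\,r\in[0,r_1]\,.
\end{equation}
Then, for a constant $C$ which depends only on $C_1$,
\[
\mu(r):=\int_{|y|>r}n(0,y)\,dy\le C\,\big(r^{-1/2}+\eta\big)\qquad\forall\,r\in[1,r_1]\,.
\]
\end{lemma}

\begin{proof}
Let $q=(1+|y|^2)^{-1}$, $p=1-q$ and $\xi=q\,y$. In this paragraph, a prime denotes the value at $y'$. We have $\dv\xi=2\,q^2$ and
\[
2\,(\xi-\xi')\cdot(y-y')=(q+q')\,|y-y'|^2-q\,q'\,\big(|y|^2-|y'|^2\big)^2\,.
\]
Using $|y-y'|\le|y|+|y'|$, we find for any probability density $n$ that
\begin{align*}
\mathcal A[n,\xi]&\ge\iint\Big(q^2+q'^{\,2}-q-q'+q\,q'\,\big(|y|-|y'|\big)^2\Big)\,n\,n'\\
&=\iint\Big((p-p')^2-2\,|\xi|\,|\xi'|\Big)\,n\,n'\,.
\end{align*}
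Both $p$ and $|\xi|$ are bounded by $\min\{|y|,1\}$. By scaling, the field $\xi_r:=r\,\xi(\cdot/r)$ therefore satisfies
\begin{equation}\label{Sign}
\mathcal A[n,\xi_r]\ge2\int p(y/r)^2\,n\,dy-4\,\Big(\int\min\{|y|/r,1\}\,n\,dy\Big)^2\,.
\end{equation}

Let us fix $r\in[1,r_1]$ and set
\[
w(r):=\int\min\{|y|/r,1\}\,n(0,y)\,dy=\frac1r\int_0^r\mu\,.
\]
Notice that $w\ge\mu$ and $w\ge1/(4r)$. For a Lipschitz function $g$, the continuity equation, \eqref{Basic} and~\eqref{Maximal} imply that
\begin{equation}\label{Transport}
\int g\,n\quad\mbox{and}\quad\Big(\int g^2\,n\Big)^{1/2}\quad\mbox{vary by at most}\quad\mathrm{Lip}(g)\,r\sqrt{2\eta}\quad\mbox{on }[0,r]\,.
\end{equation}
Since $p\ge1/2$ outside the unit ball, we deduce from~\eqref{Sign} and~\eqref{Transport} that, for $0\le s\le r$,
\[
\mathcal A[n(s),\xi_r]\ge\tfrac14\,\mu-8\,w^2-C\,\eta\qquad\mbox{and}\qquad\Big|\int J\cdot\xi_r\Big|\le C\,r\sqrt{K\,(w+\eta)}\,.
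\]
We now write~\eqref{Virial} for $\xi_r$ and integrate it against $r^{-1}\zeta(s/r)$, where $\zeta\in C_c^\infty(0,1)$ is a fixed probability density. As $a\,r\le C_1$, the left-hand side is bounded by $C\sqrt{\eta\,(w+\eta)}$. The term with $P$ is bounded by $C\,\eta$, and the term with $\eps^2$ by $C\sqrt\eta/r\le C\sqrt{\eta\,w}$. We conclude that
\[
\mu\le32\,w^2+C\sqrt{\eta\,w}+C\,\eta\le32\,w^2+\tfrac14\,w+C\,\eta\,.
\]
By the bound on $\sT[n(0)]$, there is an $r_0\ge1$, which depends only on $C_1$, such that $w\le1/128$ for $r\ge r_0$. On $[r_0,r_1]$, we thus have $\frac d{dr}(r\,w)=\mu\le\frac12\,w+C\,\eta$, that is, $\frac d{dr}(\sqrt r\,w)\le C\,\eta/\sqrt r$. An integration gives $\mu\le w\le\sqrt{r_0/r}+C\,\eta$. This bound is trivial for $r\le r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} (ii)]
Here $a=1$, $\eps=e^{-s}$ and $\mathcal L=K+\mathcal D[n]-1-\log\pi$. By Lemma~\ref{Lem:Lyap} and~\eqref{HLS}, $K$ and $\mathcal D[n]$ are bounded and $\int_0^\infty K\,ds<\infty$. By~\eqref{EnergySplit} and~\eqref{Var}, $\|\nabla\psi\|_2$ and $\sm[n]$ are bounded. Consequently, there is a constant $C_0\ge1$ such that
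\begin{equation}\label{ell}
e^{-s}/C_0\le\ell[n(s)]\le C_0\,,\qquad\big|y[n(s)]\big|\le C_0\,.
\end{equation}
The upper bounds come from Chebyshev's inequality. The lower one comes from $\frac34\le\sqrt\pi\,R\,\ell[n]\,\|\rho\|_2$ and $\|\rho\|_2\le C\,\|\nabla\psi\|_2$.

\smallskip\noindent\emph{Choice of the times.} Let $\eta_k:=2\int_k^{k+1+C_0}K\,ds$. Since $\sum\eta_k<\infty$, we have $k\,\eta_k\to0$ along a subsequence. By the one-sided Hardy-Littlewood maximal inequality, whose constant is $1$, there is an $s_k\in[k,k+1]$ such that
\[
\int_{s_k}^{s_k+h}K\,ds\le\eta_k\,h\qquad\forall\,h\in[0,C_0]\,.
\]
With $\ell_k=\ell[n(s_k)]$ and $y_k=y[n(s_k)]$, the function
\[
v_k(s,y):=\ell_k\,v(s_k+\ell_k\,s,\,y_k+\ell_k\,y)
\]
defines a flow with coefficients $a_k=\ell_k$ and $\eps_k=\eps/\ell_k$. The quantities $K$ and $\mathcal D$ are unchanged by this scaling. Let $r_k:=C_0/\ell_k\ge1$. By~\eqref{ell},
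\[
\eps_k\le C_0\,,\qquad a_k\,\eps_k\le e^{-k}\,,\qquad\sm[n_k(0)]\le C\,r_k^2\,,\qquad\eta_k\log r_k\to0\,.
\]
By Lemma~\ref{Lem:Scale}, $\sS_+[n_k(0)]$ and $\sT[n_k(0)]$ are bounded. Hence Lemma~\ref{Lem:Halo} applies for large $k$, with $r_1=r_k$ and $\eta=\eta_k$.

\smallskip\noindent\emph{The assumptions of Proposition~\ref{Prop:Compact}.} Assumption (c) is clear. For (a), only the bound on the entropy needs a proof. By~\eqref{Transport},
\[
Q_{n_k(s)}(\delta)\le Q_{n_k(0)}(2\delta)+\sqrt{2\eta_k}/\delta\qquad\forall\,s\in[0,1]\,.
\]
As the densities $n_k(0)$ are equi-integrable, this is less than $3/4$ for a fixed small $\delta$ and all large $k$. Thus $\ell[n_k(s)]\ge\delta$, and Lemma~\ref{Lem:Scale} gives $\sS_+[n_k(s)]\le C+2\log(1/\delta)$.

For (b), let $\mu_k$ be the tail of $n_k(0)$. If $r\ge r_k$, then Lemma~\ref{Lem:Halo} and Chebyshev's inequality give
\[
\mu_k(r)\le C\,\big(r_k^{-1/2}+\eta_k\big)^{4/5}\,\big(r_k^2/r^2\big)^{1/5}\le C\,r^{-2/5}+C\,\eta_k^{4/5}\,(r_k/r)^{2/5}\,.
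\]
Using Lemma~\ref{Lem:Halo} again on $[1,r_k]$, we obtain for any $\Lambda\ge1$ that
\[
\int\log^+\big(|y|/\Lambda\big)\,n_k(0,y)\,dy=\int_\Lambda^\infty\mu_k(r)\,\frac{dr}r\le C\,\big(\Lambda^{-2/5}+\eta_k\log r_k+\eta_k^{4/5}\big)\,.
\]
By~\eqref{Transport}, the left-hand side varies by at most $\sqrt{2\eta_k}$ for $s\in[0,1]$. This proves (b).

\smallskip\noindent\emph{Conclusion.} Steady states have zero deficit, so Proposition~\ref{Prop:Compact} shows that averages of $K+\mathcal D[n]$ over $[s_k,s_k+\ell_k]$ tend to $0$ along a subsequence. Since $K+\mathcal D[n]$ is nonincreasing, both $K$ and $\mathcal D[n]=\mathcal D[\rho]$ tend to $0$ as $t\to\infty$. The limit of $\|\nabla\psi\|_2$ is then given by~\eqref{EnergySplit}, and $x(t)$, $\lambda(t)$ by~\eqref{HLS}.

Since $\|\rho\|_2^2\le C\,\|\nabla\sqrt\rho\|_2^2\le C\,K\to0$, we must have $\lambda(t)\to\infty$. The variance of $\lambda^2\rho(t,x(t)+\lambda\,\cdot)$ is at most $C\,(1+t)^2/\lambda^2$. It tends to infinity by Fatou's lemma, because $\rho_\star$ has infinite variance. Hence $\lambda(t)/t\to0$.
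\end{proof}

\subsection{The isothermal Euler-Poisson system, and open questions}

The proof of (i) uses very little of the quantum structure. Let us consider the classical model of an isothermal cylinder,
\begin{equation}\label{EP}
\partial_t\rho+\dv(\rho\,u)=0\,,\qquad\partial_t(\rho\,u)+\dv(\rho\,u\otimes u)+\nabla\rho+\chi\,\rho\,\nabla U_\rho=0\,,
\end{equation}
where the force is understood in the symmetrized form used in $\mathcal A$. We do not address the existence of solutions.

\begin{proposition}
Let $\chi<4$ and let $(\rho,u)$ be a weak solution of~\eqref{EP} on $[0,\infty)$ with mass $1$. Assume that $\rho$ and $\rho\,u$ are weakly continuous in time, that $\int\rho\,\big(|u|^2+|x|^2+|\log\rho|\big)\,dx$ is locally bounded, and that the energy $\frac12\int\rho\,|u|^2\,dx+\mathcal F[\rho]$ is nonincreasing. Then~\eqref{RelEnt} holds and $\int\rho\,\big|u-\dot R\,x/R\big|^2\,dx\to0$.
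\end{proposition}

\begin{proof}
With $\tilde u=u(t,R\,y)-\dot R\,y$, the triple $(n,J,P)=(n,n\,\tilde u,n\,\tilde u\otimes\tilde u)$ solves~\eqref{Flow} without the term in $\eps^2$. Lemma~\ref{Lem:Lyap} becomes $\mathcal L'\le-\,2\,a\,K$ in the sense of measures. In Step~2 of the proof of Proposition~\ref{Prop:Compact}, we now have $\varpi=\bar n$, and we are free to average at the scale $\delta_k\,\eps$ for any $\delta_k\in(0,1]$. By dominated convergence, we can choose $\delta_k$ so that $\sS[n]-\sS[\bar n]$ and $\|n-\bar n\|_1$ tend to $0$ in $\mathrm L^1(0,1)$. This replaces~\eqref{EntropyLoss} and the second bound in~\eqref{Errors}. The rest of the proofs of Proposition~\ref{Prop:Compact} and of~\eqref{RelEnt} is unchanged.
\end{proof}

Our argument gives no rate in~\eqref{RelEnt}. Any general rate has to be slow: if the total momentum is not zero, then the center of mass of $n$ is of order $(\log t)^{-1/2}$. At the critical mass, we do not know the exact order of $\lambda(t)$. A formal comparison with the Keller-Segel model~\cite{BC}, in the time $s=\log(1+t)$, suggests $t/\sqrt{\log\log t}$. Finally, the pressure is essential in Proposition~\ref{Prop:Compact}, and our results do not cover the repulsive system with $\gamma=0$.

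\end{document}
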